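\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Acan}{A^{\mathrm{can}}}
\newcommand{\acrit}{\alpha^{\mathrm{crit}}}
\newcommand{\ddt}{\tfrac{d}{dt}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\title{Invariant gauge theory on asymptotically conical Calabi-Yau 3-folds\\ through one scalar equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Stein's classification of $SU(2)^2$-invariant Calabi-Yau instantons and monopoles on the smoothing of the conifold, its small resolution, and the canonical bundle of $\CP^1\times\CP^1$, together with his bubbling theorem. In a frame adapted to the complex structure, the invariant equations have the same form on all three manifolds, and the instanton equations become a single second-order equation with an increasing non-linearity. The proof needs no assumption on the curvature: every local solution missing from the classification blows up at a finite distance, as Stein conjectured.
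\end{abstract}

\section{Introduction}

A Calabi-Yau 3-fold carries two natural first-order gauge-theoretic equations, whose solutions are called instantons and monopoles. Interest in their moduli spaces comes largely from the enumerative programme of \cite{DT,DS}, but few of these spaces are understood. The best examples have enough symmetry to turn the equations into ODEs.

The group $SU(2)^2$ acts with co-homogeneity one on three asymptotically conical Calabi-Yau 3-folds: $T^*S^3$ \cite{CdO,Stenzel}, the small resolution $\cO(-1)\oplus\cO(-1)$ \cite{CdO}, and $\cO(-2,-2)$ \cite{Calabi,PT}. Oliveira \cite{Oliveira} found a family of invariant monopoles and an explicit instanton on the first. Stein \cite{Stein} then classified the invariant solutions with quadratically decaying curvature on all three, and conjectured that the decay is automatic. His classification is used, with the decay hypothesis, in recent work on large mass limits \cite{FO}. Here we prove the five main theorems of \cite{Stein} by a shorter argument, which also proves the conjecture.

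\subsection{Overview}

Let $(M,\omega,\Omega)$ be one of these manifolds. For a connection $A$ on an $SU(2)$-bundle $P\to M$ and a section $\Phi$ of $\mathrm{Ad}P$, the \emph{monopole equations} are
\begin{equation}\label{monopole}
F_A\wedge\omega^2=0,\qquad F_A\wedge\mathrm{Re}\,\Omega=*d_A\Phi .
\end{equation}
A solution is an \emph{instanton} if $\Phi=0$, and a \emph{monopole} otherwise.

An invariant solution near the singular orbit solves an ODE in the distance $t$ from that orbit, on a maximal interval $(0,T)$. We call it \emph{global} if $T=\infty$, and say that it \emph{blows up} if $T<\infty$. Irreducible invariant solutions can occur only on the bundles named below, which are defined in \S\ref{odes}. The non-flat model connection at infinity is denoted $\Acan$. We keep the names and parameters of \cite{Stein}.

\begin{maintheorem}\label{A}
Up to gauge, the invariant solutions on $P_\Id$ near $S^3\subset T^*S^3$ form a family $(S,\Phi)_{\xi,\chi}$, $(\xi,\chi)\in\R^2$, in which the instantons are given by $\chi=0$. The global members are:
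\begin{enumerate}[\normalfont(i)]
\item $|\xi|<1$, $\chi=0$: irreducible instantons asymptotic to $\Acan$;
\item $\xi=\pm1$, $\chi=0$: flat connections;
\item $\xi=0$, $\chi>0$: irreducible monopoles asymptotic to $\Acan$ with a non-zero parallel Higgs field.
\end{enumerate}
All other members blow up.
\end{maintheorem}
The local statement is Proposition \ref{localS}, and the rest is Theorems \ref{instS} and \ref{monS}.

\begin{maintheorem}\label{B}
Up to gauge, the invariant instantons near $\CP^1\subset\cO(-1)\oplus\cO(-1)$ form a family $R_\epsilon$, $\epsilon\in\R$, on $P_{0,\Id}$ and a family $R'_{\epsilon'}$, $\epsilon'\ge0$, on $P_{1,\mathbf 0}$. The global members are:
\begin{enumerate}[\normalfont(i)]
\item $\epsilon>0$: irreducible and asymptotic to $\Acan$;
\item $0\le\epsilon'<1$: asymptotic to $\Acan$, abelian for $\epsilon'=0$ and irreducible otherwise;
\item $\epsilon=0$ and $\epsilon'=1$: flat.
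\end{enumerate}
All other members blow up.
\end{maintheorem}
This is proved in Proposition \ref{localR} and Theorem \ref{instR}. The family $R_\epsilon$ has a non-compact end, described by the next result, for which see Theorem \ref{bubble}.

\begin{maintheorem}\label{C}
Let $\epsilon\to\infty$.
\begin{enumerate}[\normalfont(i)]
\item After the fibres are rescaled by $\sqrt{2/\epsilon}$, the instantons $R_\epsilon$ converge to a family of anti-self-dual connections along $\CP^1$.
\item Without rescaling, $R_\epsilon\to R'_0$ uniformly outside any neighbourhood of $\CP^1$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{D}
For each $l\in\mathbb Z$, the invariant instantons on $P_{1-l,l}$ near $\CP^1\times\CP^1\subset\cO(-2,-2)$ form, up to gauge, a family $Q^l_\alpha$, $\alpha\ge0$. There is $\acrit_l\in(0,\infty)$ such that the global members are:
\begin{enumerate}[\normalfont(i)]
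\item $0\le\alpha<\acrit_l$: asymptotic to $\Acan$, abelian for $\alpha=0$ and irreducible otherwise;
\item $\alpha=\acrit_l=1$, when $l=0,1$: flat;
\item $\alpha=\acrit_l$, when $l\ne0,1$: irreducible and asymptotic to a flat connection.
\end{enumerate}
All other members blow up.
\end{maintheorem}
This is Proposition \ref{localR} with Theorems \ref{instR} and \ref{instQ}. The last statement is Theorem \ref{monR}.

\begin{maintheorem}\label{E}
Neither $\cO(-1)\oplus\cO(-1)$ nor $\cO(-2,-2)$ carries an irreducible invariant monopole.
\end{maintheorem}

All the global solutions listed have quadratically decaying curvature. In \cite{Stein} the remaining solutions are only shown not to extend with such decay, and Theorem \ref{E} assumes it.

The proof in \cite{Stein} builds forward-invariant regions for four separate first-order systems, in dimensions two to four, and supplements them with two comparison lemmas and two rescaling limits. We use one system for all the metrics. For instantons it reduces to an equation
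\[
\Delta w=V(t,w),\qquad V(t,0)=0,\quad \partial_wV>0,
\]
for one function $w(t)$. The solution $w=0$ is flat, negative solutions bounded away from zero at infinity tend to $\Acan$, and positive increasing solutions blow up. The comparison principle for this equation gives the critical values in Theorem \ref{D} and, through two rational barriers, Theorem \ref{C}. A single differential inequality accounts for all the blow-up, for monopoles as well as instantons.

Several of the ideas are classical. The function $w$ measures a Hermitian metric on a fixed holomorphic bundle, as in Donaldson's treatment of the instanton equations \cite{Donaldson}; Sperling \cite{Sperling} uses this viewpoint on Calabi-Yau cones. Reductions of symmetric instantons to Liouville and vortex equations go back to Witten \cite{Witten} and Garc\'ia-Prada \cite{GP}. The blow-up lemma is an estimate of Keller-Osserman type \cite{Keller,Osserman}. From \cite{Stein} we take the ansatz, the use of singular initial value problems, the shooting argument with two open sets, and the monotonicity and sign arguments for the Higgs field. No result on gauge theory from \cite{Stein} or \cite{Oliveira} is assumed.

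\subsection{Plan of paper}

In \S\ref{prelim} we write the three known Calabi-Yau structures in a common frame. In \S\ref{gauge} we derive the ODEs in this frame and list their local solutions. The global analysis occupies \S\ref{analysis}, which treats instantons, bubbling and monopoles in turn. Appendix \ref{extend} deals with smoothness at the singular orbit, and Appendix \ref{ivp} constructs the local solutions.

\section{Preliminaries}\label{prelim}

\subsection{The co-homogeneity one manifolds}

Put $K=SU(2)^2$ and $E_1=\mathrm{diag}(i,-i)$, and identify $SU(2)$ with the unit quaternions. Each manifold is a vector bundle $K\times_{H'}V$, and we fix a unit vector $v_0\in V$:
\begin{enumerate}
\item For $T^*S^3$, the group $H'=\triangle SU(2)$ acts on $V=\mathfrak{su}(2)$ by conjugation, and $v_0=E_1$.
\item For $\cO(-1)\oplus\cO(-1)$, the group $H'=U(1)\times SU(2)$ acts on $V=\mathbb H$ by $(h,g)z=gzh^{-1}$, and $v_0=1$.
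\item For $\cO(-2,-2)$, the group $H'=U(1)^2$ acts on $V=\C$ by $(e^{s_1E_1},e^{s_2E_1})z=e^{2i(s_1-s_2)}z$, and $v_0=1$.
\end{enumerate}
The distance to the singular orbit is $t=|z|$. The stabiliser $H$ of $v_0$ is $\triangle U(1)$, extended in the third case by the central element $(1,-1)$. We describe invariant objects by their pull-backs to $K\times\R_{>0}v_0$.

For a complex one-form $\beta$, let $I(\beta)=\left(\begin{smallmatrix}0&\beta\\-\bar\beta&0\end{smallmatrix}\right)$. Write the Maurer-Cartan forms of the two factors of $K$ as $A_j^\flat=u^jE_1+I_j$, with $I_j=I(\theta_j)$, and put $u^\pm=\frac12(u^1\pm u^2)$. Then
\[
du^j=-i\,\theta_j\wedge\bar\theta_j,\qquad d\theta_j=-2i\,u^j\wedge\theta_j .
\]

\subsection{The Calabi-Yau structures in a common frame}

Let $\nu=1$ for $T^*S^3$ and $\nu=0$ for the other two manifolds. Each structure is given by positive functions $\lambda,p,q$ and a function $\sigma$ of $t>0$. With $\mu=\sqrt{pq}$, they satisfy
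\begin{equation}\label{geom}
\dot p=\dot q=2\lambda,\qquad \dot\sigma=\frac3{2\lambda},\qquad 3\lambda\mu=e^{2\sigma}-\nu e^{-2\sigma},\qquad \nu(p-q)=0 .
\end{equation}
Define one-forms $\tau_1,\tau_2$ by
\[
\theta_1=e^{\sigma}\tau_1+\nu e^{-\sigma}\tau_2,\qquad \theta_2=\nu e^{-\sigma}\tau_1+e^{\sigma}\tau_2 .
\]
Then $\omega=\frac i2\sum e_j\wedge\bar e_j$ and $\Omega=e_0\wedge e_1\wedge e_2$, where
\begin{equation}\label{frame}
e_0=dt+\tfrac43i\lambda u^-,\qquad e_1=\sqrt{2\lambda\mu p}\;\bar\tau_1,\qquad e_2=\sqrt{2\lambda\mu q}\;\tau_2 .
\end{equation}
These are the standard structures, as in \cite[\S2]{FH}. In the notation of \cite[\S2.2]{Stein}, $\theta_j=v^j+iw^j$, $p=u_1-u_0$ and $q=u_1+u_0$. On $T^*S^3$ one has $2\sigma=3s$ there, with $v_3=\mu\coth2\sigma$ and $v_0=-\mu/\sinh2\sigma$.

Call a function \emph{even} if it is a smooth function of $t^2$, and \emph{odd} if it is $t$ times an even one. Near $t=0$:
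\begin{enumerate}
\item On $T^*S^3$, $\lambda=1+O(t^2)$ is even, while $\mu=2t+O(t^3)$ and $\sigma=\frac32t+O(t^3)$ are odd.
\item On $\cO(-1)\oplus\cO(-1)$, $\lambda=\frac32t+O(t^3)$ is odd, $q=\frac32t^2+O(t^4)$ is even, and $p=q+2$.
\item On $\cO(-2,-2)$, $\lambda=3t+O(t^3)$ is odd, and $p,q$ are even with arbitrary $p(0),q(0)>0$.
\end{enumerate}
As $t\to\infty$ we have $\lambda\sim t$ and $p\sim q\sim t^2$. The volume of the principal orbits is proportional to
\[
J:=\lambda\mu^2,\qquad\text{and}\qquad J(0)=0,\quad J\sim t^5 .
\]

\section{Calabi-Yau Gauge Theory}\label{gauge}

\subsection{The invariant ODEs}\label{odes}

An invariant bundle has the form $P_\rho=K\times_{H'}(V\times SU(2))$ for a homomorphism $\rho:H'\to SU(2)$. Parallel transport along the rays of $V$ puts an invariant connection in the gauge $A(\partial_t)=0$. By Wang's theorem \cite{Wang}, it is then a family of $H$-equivariant linear maps $A_t:\mathfrak k\to\mathfrak{su}(2)$ equal to $d\rho$ on $\mathfrak h$. An invariant Higgs field is a family of vectors fixed by $\rho(H)$.

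After conjugation, $\rho$ restricts to $\triangle U(1)$ as $h\mapsto h^n$ with $n\ge0$. The forms $u^-,\theta_1,\theta_2$ have weights $0,2,2$, and the off-diagonal matrices have weight $2n$. So $A$ is diagonal if $n\ge2$. If $n=0$, then $A=a(t)u^-$ with $a\in\mathfrak{su}(2)$. The equation $F_A\wedge\omega^2=0$ makes $\dot a$ a scalar multiple of $a$, so $A$ is again abelian. We may therefore assume $n=1$, which leaves:
\begin{itemize}
\item on $T^*S^3$, the bundle $P_\Id$, with $\rho=\Id$;
\item on $\cO(-1)\oplus\cO(-1)$, the bundles $P_{0,\Id}$ and $P_{1,\mathbf0}$, with $\rho(h,g)=g$ and $\rho(h,g)=h$;
\item on $\cO(-2,-2)$, the bundles $P_{1-l,l}$, with $\rho(h_1,h_2)=h_1^{1-l}h_2^l$.
\end{itemize}
On these bundles
\begin{equation}\label{ansatz}
A=(u^++a_0u^-)E_1+I(\beta),\qquad \beta=a_1\theta_1+a_2\theta_2=c_1\tau_1+c_2\tau_2,\qquad \Phi=\phi E_1,
\end{equation}
with $a_0,\phi$ real and $a_1,a_2$ complex. Here $c_1=e^\sigma a_1+\nu e^{-\sigma}a_2$ and $c_2=\nu e^{-\sigma}a_1+e^\sigma a_2$. We also write $x=\frac12(1+a_0)$. The connections $\Acan,A_1^\flat,A_2^\flat$ have $(a_0,a_1,a_2)=(0,0,0),(1,1,0),(-1,0,1)$, and \emph{asymptotic} refers to convergence of these coefficients and of $\phi$.

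The remaining invariant gauge transformations are the constants centralising $\rho(H')$. They act trivially on $P_\Id$ and $P_{0,\Id}$. On the other bundles they multiply $(c_1,c_2)$ by an arbitrary common phase.

\begin{prop}\label{system}
For a solution of \eqref{monopole} we may take $c_1,c_2$ real, and the equations become
\begin{equation}\label{ode}
\begin{aligned}
\dot c_1&=\dot\sigma a_0c_1-\frac{2p}{\mu}\phi c_2, &\qquad \ddt(\mu^2a_0)&=\frac4{3\mu}\,(qc_1^2-pc_2^2)+2\lambda(p-q),\\
\dot c_2&=-\dot\sigma a_0c_2-\frac{2q}{\mu}\phi c_1, & J\dot\phi&=2(\nu-c_1c_2).
\end{aligned}
\end{equation}
\end{prop}
\begin{proof}
Expand $F=F_A$ and $D=d_A\Phi$ in the frame \eqref{frame}. Then \eqref{monopole} says that $\sum F_{j\bar j}=0$, and that
\[
F_{\bar0\bar1}=-\tfrac i2D_2,\qquad F_{01}=\tfrac i2D_{\bar2},
\]
together with the cyclic permutations of these. The first-row matrix entries are $D^{11}=i\dot\phi\,dt$, $D^{12}=-2i\phi\beta$ and
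\begin{equation}\label{curv}
\begin{aligned}
F^{11}&=i\dot a_0\,dt\wedge u^-+x\,\theta_1\wedge\bar\theta_1+(1-x)\,\theta_2\wedge\bar\theta_2-\beta\wedge\bar\beta,\\
F^{12}&=dt\wedge(\dot a_1\theta_1+\dot a_2\theta_2)+2iu^-\wedge\big((a_0-1)a_1\theta_1+(a_0+1)a_2\theta_2\big).
\end{aligned}
\end{equation}
Substitute $dt=\frac12(e_0+\bar e_0)$ and $2iu^-=\frac12\dot\sigma(e_0-\bar e_0)$. The entry $F^{12}$ has no trace, and its $(0,2)$ and $(2,0)$ parts are
\[
\tfrac12(\dot c_1-\dot\sigma a_0c_1)\,\bar e_0\wedge\tau_1,\qquad \tfrac12(\dot c_2+\dot\sigma a_0c_2)\,e_0\wedge\tau_2 .
\]
Comparing with $D^{12}$ gives the equations for $c_1,c_2$. The $(0,2)$ part of $F^{11}$ is $(\nu-c_1\bar c_2)\,\tau_1\wedge\bar\tau_2$, which gives $J\dot\phi=2(\nu-c_1\bar c_2)$. The trace of $F^{11}$ vanishes exactly when
\[
\tfrac34\mu\dot a_0=\frac{3\lambda\mu(1-x)+\nu e^{-2\sigma}-|c_2|^2}{q}-\frac{3\lambda\mu x+\nu e^{-2\sigma}-|c_1|^2}{p}.
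\]
By \eqref{geom}, this is the equation for $a_0$, with $|c_j|^2$ in place of $c_j^2$.

Since $c_1\bar c_2$ is real and $(c_1,c_2)$ solves a real linear system, the pair is real up to a constant phase. On $P_\Id$ and $P_{0,\Id}$ this phase is $\pm1$ by Lemma \ref{necessary}. On the other bundles it is removed by a gauge transformation.
\end{proof}

Exchanging the factors of $K$ gives the symmetry
\begin{equation}\label{swap}
(p,q,a_0,c_1,c_2,\phi)\longmapsto(q,p,-a_0,c_2,c_1,\phi)
\end{equation}
of \eqref{ode}. It interchanges $A_1^\flat$ and $A_2^\flat$, and replaces $l$ by $1-l$.

\begin{lemma}\label{limits}
Suppose that a global solution has $(a_1,a_2)\to(\hat a_1,\hat a_2)$ as $t\to\infty$. Then $a_0\to\hat a_1^2-\hat a_2^2$. If also $t\phi a_1$ and $t\phi a_2$ are bounded, then $|F_A|=O(t^{-2})$.
\end{lemma}
\begin{proof}
As $e^{2\sigma}\sim3t^3$, we have $\ddt(\mu^2a_0)=4t^3(\hat a_1^2-\hat a_2^2+o(1))$. Integrating gives the first claim. Under the further hypothesis, \eqref{ode} gives $\dot a_j=O(t^{-1})$ for $j=0,1,2$. Now use \eqref{curv}, where $u^-$ and $\theta_j$ have norm $O(t^{-1})$.
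\end{proof}

This lemma gives the curvature decay of each global solution found below.

\subsection{Reducible solutions}\label{reducible}

When $\nu=0$ and $a_1=\phi=0$, the system \eqref{ode} reads
\begin{equation}\label{planar}
\ddt(\mu^2x)=2\lambda p\,(1-a_2^2),\qquad \dot a_2=-\frac{3}{\lambda}\,xa_2 .
\end{equation}
The solutions with $a_2=0$ are abelian. They are global, and asymptotic to $\Acan$ by Lemma \ref{limits}. The only solution with $a_2$ a positive constant is $A_2^\flat$.

In general, if $(a_0-1)a_1$ or $(a_0+1)a_2$ is non-zero at some $t>0$, then by \eqref{curv} the values of the curvature span the off-diagonal matrices. These generate $\mathfrak{su}(2)$, so $A$ is irreducible. In particular, \emph{a solution of \eqref{planar} with $a_2>0$ is either $A_2^\flat$ or irreducible}.

\subsection{Local solutions}

The two propositions of this section are proved in Appendix \ref{ivp}. On $T^*S^3$ it is convenient to use $b_\pm=\frac12(c_1\pm c_2)$, so that $b_+=(a_1+a_2)\cosh\sigma$ and $b_-=(a_1-a_2)\sinh\sigma$. Then \eqref{ode} becomes
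\begin{equation}\label{odeb}
\dot b_\pm=\dot\sigma a_0b_\mp\mp2\phi b_\pm,\qquad \ddt(\mu^2a_0)=\tfrac{16}3b_+b_-,\qquad J\dot\phi=2(1-b_+^2+b_-^2).
\end{equation}

\begin{prop}\label{localS}
For each $(\xi,\chi)\in\R^2$ there is a unique smooth invariant solution $(S,\Phi)_{\xi,\chi}$ near $S^3$ with
\[
a_0=\xi+O(t^2),\qquad b_+=1+O(t^2),\qquad b_-=\tfrac32\xi t+O(t^3),\qquad \phi=\chi t+O(t^3),
\]
and there are no others on $P_\Id$. If $\chi=0$ then $\phi\equiv0$, and if $\xi=0$ then $a_0\equiv b_-\equiv0$.
\end{prop}

The symmetry \eqref{swap} sends $\xi$ to $-\xi$. At $t=0$ we have $(a_0-1)a_1=\frac12(\xi^2-1)$, so the connection is irreducible if $\xi\ne\pm1$.

When $\nu=0$, we use \eqref{swap} to assume $l\ge1$, and to replace $P_{1,\mathbf0}$ by its image $P_{\mathbf0,1}$. For the latter bundle the roles of $p$ and $q$ are exchanged, so that $p(0)=0$.

\begin{prop}\label{localR}
With these conventions, the smooth invariant instantons near the singular orbit have $a_1=0$. Up to gauge they are the following solutions of \eqref{planar}, one for each value of the parameter:
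\[
\begin{array}{llll}
R_\epsilon\text{ on }P_{0,\Id}:& x=\frac\epsilon2t^2+O(t^4),& a_2=1-\frac\epsilon2t^2+O(t^4),&\epsilon\in\R,\\[3pt]
R'_{\epsilon'}\text{ on }P_{\mathbf0,1}:& x=O(t^2),& a_2=\epsilon'+O(t^2),&\epsilon'\ge0,\\[3pt]
Q^l_\alpha\text{ on }P_{1-l,l}:& x=1-l+O(t^2),& a_2=\alpha t^{l-1}+O(t^{l+1}),&\alpha\ge0.
\end{array}
\]
They depend continuously on the parameter.
\end{prop}

By uniqueness, $R'_0$ and $Q^l_0$ are abelian, and $R_0$, $R'_1$, $Q^1_1$ are flat.

\section{ODE Analysis}\label{analysis}

Every blow-up statement below follows from one lemma.

\begin{lemma}[Blow-up]\label{blowup}
Let $c,t_0>0$. There are no positive $C^1$ functions $f,g$ on $[t_0,\infty)$ with
\[
\dot f\ge c\,t^{-5}fg,\qquad \dot g\ge c\,t^3f .
\]
\end{lemma}
\begin{proof}
Since $f$ increases, $g\ge c't^4$ for large $t$ and some $c'>0$. Hence $\dot f\ge cc'f/t$, and $f\to\infty$. On the other hand, the inequality $X+Y\ge X^{2/3}Y^{1/3}$ shows that $Z=fg$ satisfies
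\[
\dot Z\ge c\,(t^{-5}fg^2+t^3f^2)\ge c\,t^{-7/3}Z^{4/3}.
\]
Integrating over $[t,\infty)$ gives $Z(t)^{-1/3}\ge\frac c4t^{-4/3}$. So $fg=O(t^4)$ and $f$ is bounded, a contradiction.
\end{proof}

\subsection{Solutions of the instanton equations}

Apart from the abelian ones, all the instantons of Propositions \ref{localS} and \ref{localR} have $c_2>0$ and $c_1c_2=\nu$. Write
\[
c_2=e^{\sigma+w},\qquad c_1=\nu e^{-\sigma-w}.
\]
The equations for $c_1,c_2$ then reduce to $x=-\frac13\lambda\dot w$, and $w=0$ is the flat connection $A_2^\flat$. Subtracting the equation for $a_0$ at $w=0$ from the general one gives
\[
\ddt(J\dot w)=\frac2\mu\Big(pe^{2\sigma}(e^{2w}-1)-\nu qe^{-2\sigma}(e^{-2w}-1)\Big).
\]
By \eqref{geom}, the instanton equations on all three manifolds are therefore equivalent to
\begin{equation}\label{scalar}
\boxed{\;\ddt(J\dot w)=G(t,w):=6\lambda p\,(e^{2w}-1)+4\nu e^{-2\sigma}\sinh2w\;}
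\end{equation}
The function $G$ is strictly increasing in $w$ and has the sign of $w$. Consequently, \emph{once $w$ and $\dot w$ are both positive or both negative, they stay so}. When $\nu=0$ we simply have $a_2=e^w$.

\begin{lemma}[Comparison]\label{compare}
Suppose that $\ddt(J\dot w_1)\ge G(t,w_1)$ and $\ddt(J\dot w_2)\le G(t,w_2)$ on $(0,T)$. If $w_1>w_2$ for small $t$, and $J(\dot w_1-\dot w_2)\to0$ as $t\to0$, then $w_1-w_2$ and its derivative are positive on $(0,T)$.
\end{lemma}
\begin{proof}
While $w_1>w_2$, the function $J(\dot w_1-\dot w_2)$ increases strictly from $0$. So $w_1-w_2$ increases and cannot return to zero.
\end{proof}

\begin{lemma}\label{fates}
Let $w$ be a maximal solution of \eqref{scalar}.
\begin{enumerate}[\normalfont(i)]
\item If $w>0$ and $\dot w>0$ at some time, then $w$ blows up.
\item Suppose that $w\le0$, and also that $w\ge-\sigma$ if $\nu=1$. Then $w$ is global. If moreover $\limsup_{t\to\infty}w<0$, then $w\to-\infty$ and the instanton is asymptotic to $\Acan$.
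\end{enumerate}
\end{lemma}
\begin{proof}
(i) After such a time $t_0$ the function $w$ increases, so $G\ge6\lambda p\,(1-e^{-2w(t_0)})e^{2w}$. If $w$ were global, $f=e^{2w}$ and $g=J\dot w$ would contradict Lemma \ref{blowup}.

(ii) The bounds on $w$ keep $G(t,w)$ bounded on compact intervals of $(0,\infty)$, so $w$ is global. If $\limsup w<0$, then $G\le-ct^3$ for large $t$. Hence $\dot w\le-c'/t$ eventually, and $w\to-\infty$. Now $e^{-\sigma}c_2=e^w\to0$ and $0\le c_1\le1$, so $a_1,a_2\to0$. Lemma \ref{limits} finishes the proof.
\end{proof}

\begin{theorem}\label{instS}
The instanton $(S,\Phi)_{\xi,0}$ is global and asymptotic to $\Acan$ if $|\xi|<1$, is flat if $|\xi|=1$, and blows up if $|\xi|>1$.
\end{theorem}
\begin{proof}
By \eqref{swap} we may assume $\xi\le0$. Here $w(0)=0$ and $\dot w(0)=-\frac32(1+\xi)$. The value $\xi=-1$ gives $w=0$. The value $\xi=0$ gives $c_1=c_2=1$, that is $w=-\sigma$; this is Oliveira's explicit instanton. For $-1<\xi<0$, comparison with these two solutions shows that $-\sigma<w<0$ and that $w$ decreases. So Lemma \ref{fates}(ii) applies for $-1<\xi\le0$. For $\xi<-1$, Lemma \ref{fates}(i) applies at small times.
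\end{proof}

\begin{theorem}\label{instR}
The instantons $R_\epsilon$, $R'_{\epsilon'}$, $Q^1_\alpha$ are global, irreducible and asymptotic to $\Acan$ when $\epsilon>0$, $0<\epsilon'<1$, $0<\alpha<1$ respectively. They blow up when $\epsilon<0$, $\epsilon'>1$, $\alpha>1$ respectively.
\end{theorem}
\begin{proof}
In each case $J\dot w=-3\mu^2x\to0$ as $t\to0$. For small $t$, the function $w=\log a_2$ is negative in the first set of ranges and positive in the second. Comparison with the zero solution shows that $w$ keeps its sign and that $\dot w$ has the same sign. Apply Lemma \ref{fates}, and \S\ref{reducible} for irreducibility.
\end{proof}

\begin{theorem}\label{instQ}
Let $l\ge2$. There is $\acrit\in(0,\infty)$ such that $Q^l_\alpha$ is global and asymptotic to $\Acan$ for $\alpha<\acrit$, is global and asymptotic to $A_2^\flat$ for $\alpha=\acrit$, and blows up for $\alpha>\acrit$. It is irreducible for $\alpha>0$.
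\end{theorem}
\begin{proof}
For $\alpha>0$ the solution is $w_\alpha=\log(\alpha t^{l-1})+O(t^2)$. It is non-constant, so $Q^l_\alpha$ is irreducible. Since $x(0)$ does not depend on $\alpha$, Lemma \ref{compare} gives
\begin{equation}\label{gap}
w_\alpha-w_{\alpha'}\ge\log(\alpha/\alpha')\qquad\text{for }\alpha>\alpha'>0,
\end{equation}
wherever both solutions exist.

Let $\mathcal A_\pm$ be the set of $\alpha>0$ for which $\pm w_\alpha>0$ and $\pm\dot w_\alpha>0$ hold together at some time. These sets are open, and they are disjoint because the inequalities persist. As $w_\alpha\to-\infty$ at $t=0$, any solution that takes a positive value has $\alpha\in\mathcal A_+$. Thus for $\alpha\notin\mathcal A_+$ the solution is non-positive, and hence global. By \eqref{gap} with $\alpha'=1$, the set $\mathcal A_+$ contains all large $\alpha$. The abelian solution $Q^l_0$ has $a_2=0$ and $x\to\frac12$, so by continuity $\mathcal A_-$ contains all small $\alpha$.

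By connectedness, some $\acrit$ lies in neither set. Its solution is global, non-positive and non-decreasing, so it has a finite limit. By Lemma \ref{fates}(ii) the limit is $0$, and by Lemma \ref{limits} the instanton is asymptotic to $A_2^\flat$. Now compare with this solution using \eqref{gap}. If $\alpha<\acrit$, then $w_\alpha\le-\log(\acrit/\alpha)$ and Lemma \ref{fates}(ii) applies. If $\alpha>\acrit$, then $w_\alpha$ cannot be global and non-positive. So $\alpha\in\mathcal A_+$, and Lemma \ref{fates}(i) applies.
\end{proof}

Undoing \eqref{swap} covers $P_{1,\mathbf0}$ and $l\le0$, with $A_1^\flat$ in place of $A_2^\flat$. This completes the proofs of Theorems \ref{B} and \ref{D}.

\subsection{Bubbling}

On the small resolution, with $p=q+2$, the comparison lemma determines $R_\epsilon$ almost explicitly.

\begin{lemma}\label{barrier}
For $\epsilon>0$, the instanton $R_\epsilon$ satisfies
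\[
\frac1{1+\epsilon q/3}\le a_2\le\frac1{1+\epsilon q/(q+3)},\qquad x=\frac1{pq}\int_0^qp\,(1-a_2^2)\,dq .
\]
\end{lemma}
\begin{proof}
The formula for $x$ is the integral of \eqref{planar}. Use $q$ as the variable, and put $L=\lambda^2\mu^2$. By \eqref{geom} we have $L'=3pq$, so $L=q^2(q+3)$, and \eqref{scalar} becomes $(Lw')'=\frac32p(e^{2w}-1)$.

Consider $\bar w=-\log(1+kr)$, for a constant $k>0$ and a positive function $r=q+O(q^2)$. With $h=kr/(1+kr)$ and $\ell=r'/r$, we have $\bar w'=-h\ell$ and $h'=h(1-h)\ell$. Hence
\[
(L\bar w')'-\tfrac32p\,(e^{2\bar w}-1)=h\big(\tfrac32p-(L\ell)'\big)+h(1-h)\big(\tfrac32p-L\ell^2\big).
\]
For $r=q$ the right side is $-\frac12h^2q\le0$. For $r=3q/(q+3)$ it is non-negative, because $(L\ell)'=3$ and $L\ell^2=9/(q+3)$ are at most $3\le\frac32p$. Near $q=0$ we have $w=-\frac\epsilon3q+O(q^2)$ and $\bar w=-kq+O(q^2)$. So Lemma \ref{compare} gives $w>\bar w$ for the first choice of $r$ when $k>\epsilon/3$, and $w<\bar w$ for the second when $k<\epsilon/3$. Let $k\to\epsilon/3$.
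\end{proof}

Put $\Xi=(u^2-u^1)E_1+I_2$, and define a connection on $P_{0,\Id}$ by
\[
\bar A^{\mathrm{asd}}=u^1E_1+\frac{\Xi}{1+t^2}=A_2^\flat-\frac{t^2\,\Xi}{1+t^2}.
\]
By \eqref{tensors} below it is smooth, and it restricts to each fibre $\mathbb H$ as the standard instanton $\mathrm{Im}(z\,d\bar z)/(1+|z|^2)$. The curvature $dz\wedge d\bar z/(1+|z|^2)^2$ is anti-self-dual for the complex orientation of the fibre, whose complex structure acts by right multiplication. Let $s_\delta$ denote the dilation $z\mapsto\delta z$.

\begin{theorem}\label{bubble}
Let $\delta=\sqrt{2/\epsilon}$. As $\epsilon\to\infty$:
\begin{enumerate}[\normalfont(i)]
\item $s_\delta^*R_\epsilon-\bar A^{\mathrm{asd}}=O(\epsilon^{-1})$ uniformly on compact subsets of $\cO(-1)\oplus\cO(-1)$;
\item $R_\epsilon-R_0'=O(\epsilon^{-1})$ uniformly on $\{t\ge t_0\}$, for each $t_0>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
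(i) We have $R_\epsilon=u^1E_1+(1-x)(u^2-u^1)E_1+a_2I_2$. For bounded $s=\epsilon q/3$, Lemma \ref{barrier} gives $a_2=(1+s)^{-1}+O(\delta^2s^2)$, and then
\[
x=\frac1s\int_0^s\Big(1-\frac1{(1+s')^2}\Big)ds'+O(\delta^2s^2)=1-\frac1{1+s}+O(\delta^2s^2).
\]
At distance $\delta t$ we have $s=t^2+O(\delta^2t^4)$. So $a_2$ and $1-x$ both equal $(1+t^2)^{-1}+O(\delta^2t^4)$ there. The forms that they multiply have norm $O(t^{-1})$.

(ii) The bundles $P_{0,\Id}$ and $P_{1,\mathbf0}$ agree for $t>0$. The instanton $R'_0$ is the solution of \eqref{planar} with $a_2=0$ and $x$ bounded, namely $x^{\mathrm{ab}}=\frac1{pq}\int_0^qp\,dq$. Lemma \ref{barrier} gives $a_2\le(1+\epsilon q/6)^{-1}$ for $q\le3$, and $a_2\le2/\epsilon$ for $q\ge3$. Therefore
\[
0<a_2\le\frac6{\epsilon q}+\frac2\epsilon,\qquad 0\le x^{\mathrm{ab}}-x\le\frac1q\int_0^qa_2^2\,dq\le\frac6{\epsilon q}+\frac4{\epsilon^2}.\qedhere
\]
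\end{proof}

\subsection{Solutions of the monopole equations}

Put $N=\nu-c_1c_2$. From \eqref{ode},
\begin{equation}\label{flux}
J\dot\phi=2N,\qquad \dot N=\frac{2\phi}{\mu}\,(qc_1^2+pc_2^2),\qquad \ddt(N\phi)=\frac{2N^2}{J}+\frac{2\phi^2}{\mu}\,(qc_1^2+pc_2^2).
\end{equation}
The last expression is non-negative, and vanishes only where $d_A\Phi=0$. Also $N\phi=\frac12J\phi\dot\phi\to0$ as $t\to0$, because $\phi$ is smooth and $J(0)=0$. So unless $\Phi$ is parallel, $N\phi$ becomes positive and stays positive.

\begin{lemma}\label{higgs}
Suppose that a global solution has $N\phi>0$ at time $t_0$. Then $\nu=1$, and $\phi>0$ and $0<N\le2$ on $[t_0,\infty)$.
\end{lemma}
\begin{proof}
By \eqref{flux}, $N$ and $\phi$ keep a common sign after $t_0$, and $|N|$ and $|\phi|$ are non-decreasing. If the conclusion fails, then $\nu=0$, or $N<0$, or eventually $N>2$. In each case $|c_1c_2|=|\nu-N|\ge\frac12|N|$ for large $t$. Since $qc_1^2+pc_2^2\ge2\mu|c_1c_2|$, we get $\ddt|N|\ge2|\phi||N|$. Put $f=t^{-3}|N|$ and $g=t^5|\phi|$. For large $t$,
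\[
\dot f\ge\big(2|\phi|-\tfrac3t\big)f\ge t^{-5}fg,\qquad \dot g\ge\frac{2t^5|N|}{J}\ge t^3f ,
\]
contradicting Lemma \ref{blowup}.
\end{proof}

\begin{theorem}\label{monR}
On $\cO(-1)\oplus\cO(-1)$ and $\cO(-2,-2)$, every invariant monopole is reducible.
\end{theorem}
\begin{proof}
Here $\nu=0$, so Lemma \ref{higgs} forces $\Phi$ to be parallel. A non-zero parallel Higgs field reduces the connection.
\end{proof}

\begin{theorem}\label{monS}
Let $\chi\ne0$. Then $(S,\Phi)_{\xi,\chi}$ is global if and only if $\xi=0$ and $\chi>0$. In that case $A$ is asymptotic to $\Acan$, the function $\phi$ has a finite positive limit, and $|F_A|=O(t^{-2})$.
\end{theorem}
\begin{proof}
For all $t>0$, both $N$ and $\phi$ have the sign of $\chi$. So Lemma \ref{higgs} shows that the solution blows up if $\chi<0$. Let $\chi>0$.

Suppose that $\xi\ne0$. By \eqref{swap} we may take $\xi>0$, and then $a_0,b_+,b_-$ are positive for small $t$. While they remain positive, \eqref{odeb} shows that $\mu^2a_0$, $b_-$ and $b_+\exp(2\int_0^t\phi)$ increase. Hence they remain positive throughout. Now $\dot N\ge4\phi b_-^2$, and the right side is positive and increasing. A global solution would have $N\to\infty$, contrary to Lemma \ref{higgs}.

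Suppose that $\xi=0$. Then $a_0=b_-=0$, so $b_+=\exp(-2\int_0^t\phi)$ lies in $(0,1)$, and $0<J\dot\phi<2$. The solution is therefore global. As $J\sim t^5$, the function $\phi$ increases to a finite limit. Hence $b_+$ decays exponentially, and so do $a_1=a_2=b_+/(2\cosh\sigma)$. Lemma \ref{limits} gives the curvature decay.
\end{proof}

With Theorem \ref{instS} and the irreducibility noted after Proposition \ref{localS}, this proves Theorem \ref{A}.

\appendix
\section{Smoothness at the singular orbit}\label{extend}

General criteria for smoothness are given in \cite{EW}. We need only the values of the coefficients at $t=0$ and a few explicit smooth tensors.

The pull-back of $P_\rho$ to $K\times V$ is trivial. An invariant connection becomes a smooth, left-invariant, $H'$-equivariant one-form there, which takes the value $d\rho(X)$ on the vector field generated by $X\in\mathfrak h'$. Parallel transport along rays from $0\in V$ is smooth, so the gauge of \S\ref{odes} is smooth across the singular orbit.

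\begin{lemma}\label{necessary}
If the pair \eqref{ansatz} is smooth at the singular orbit, then $a_0,a_1,a_2,\phi$ are smooth up to $t=0$. Their values there satisfy $a_1+a_2=1$ and $\phi=0$ on $P_\Id$; $x=0$ and $a_2=1$ on $P_{0,\Id}$; $x=0$ on $P_{\mathbf0,1}$; and $x=1-l$ on $P_{1-l,l}$.
\end{lemma}
\begin{proof}
Restrict to $K\times\R v_0$. At $t=0$ we have $A_0=d\rho$ on $\mathfrak h'$, and $\Phi$ commutes with $\rho(H')$.
\end{proof}

\begin{lemma}\label{sufficient}
The pair \eqref{ansatz}, with real coefficients, is smooth at the singular orbit in each of the following cases.
\begin{enumerate}[\normalfont(i)]
\item On $P_\Id$: $a_0$ and $a_\pm=a_1\pm a_2$ are even, $\phi$ is odd, $a_+(0)=1$ and $a_-(0)=a_0(0)$.
\item On $P_{0,\Id}$: $a_1=\phi=0$, the functions $x,a_2$ are even, $a_2(0)=1$ and $1-x-a_2=O(t^4)$.
\item On $P_{1-l,l}$ with $l\ge1$, or on $P_{\mathbf0,1}$ with $l=1$: $a_1=\phi=0$, the functions $x$ and $t^{1-l}a_2$ are even, and $x(0)=1-l$.
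\end{enumerate}
\end{lemma}
\begin{proof}
In each case we write $A$ as a smooth connection plus even multiples of smooth invariant tensors. The tensors are evaluated at $z=tv_0$.

(i) Both $A_j^\flat$ are smooth connections on $P_\Id$, and $z$ is a smooth section of the adjoint bundle. Put $\bar A=\frac12(A_1^\flat+A_2^\flat)$ and $B=\frac12(A_1^\flat-A_2^\flat)$. The tensors $\langle z,B\rangle z=t^2u^-E_1$ and $[z,d_{\bar A}z]=2t^2(I_1+I_2)$ are smooth, and
\[
A=\bar A+a_-B+(a_0-a_-)u^-E_1+\tfrac12(a_+-1)(I_1+I_2),\qquad \Phi=(\phi/t)\,z .
\]

(ii) The connection $A_2^\flat$ is smooth on $P_{0,\Id}$. With $\nabla z=dz+A_2^\flat z-zE_1u^1$, we have the smooth tensors
\begin{equation}\label{tensors}
\mathrm{Im}(\nabla z\,\bar z)=t^2\Xi,\qquad zE_1\bar z=t^2E_1,\qquad \langle E_1,\bar z\nabla z\rangle=t^2(u^2-u^1).
\end{equation}
Now use $A=A_2^\flat+(a_2-1)\Xi+(1-x-a_2)(u^2-u^1)E_1$.

(iii) Here $E_1$ is a smooth section, and
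\[
A=\big((1-l)u^1+lu^2\big)E_1+2(x-1+l)u^-E_1+a_2I_2 .
\]
The first term is a connection pulled back from the singular orbit. On $\cO(-2,-2)$, the forms $\mathrm{Im}\big(\bar z(dz+4iu^-z)\big)=4t^2u^-$ and $I(\bar z^{\,l-1}\theta_2)=t^{l-1}I_2$ are smooth and have the required equivariance. On $P_{\mathbf0,1}$, the form $t^2u^-$ is smooth by \eqref{tensors}, and $I_2$ is pulled back from $\CP^1$.
\end{proof}

\section{Singular initial value problems}\label{ivp}

We use the following standard result \cite[Theorem 4.7]{FH}.

\begin{theorem}\label{singular}
Let $M_{-1}(y)$ and $M(t,y)$ be smooth. Suppose that $M_{-1}(y_0)=0$ and that $d_{y_0}M_{-1}$ has no positive integer eigenvalue. Then $\dot y=t^{-1}M_{-1}(y)+M(t,y)$ has a unique smooth solution near $t=0$ with $y(0)=y_0$. It depends continuously on $y_0$ subject to these conditions.
\end{theorem}

All our systems have the form $t\dot y=M_{-1}(y)+t^2\tilde M(t^2,y)$, which we abbreviate to $t\dot y\simeq M_{-1}(y)$. The odd Taylor coefficients of the solution then vanish by induction, so the solution is even by Whitney's theorem on even functions \cite{Whitney}. Note also that any smooth solution must have $M_{-1}(y(0))=0$.

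\begin{proof}[Proof of Proposition \ref{localS}]
For a smooth solution, Lemma \ref{necessary} and $J\dot\phi=2N$ show that $b_+(0)=1$ and that
\[
y=(a_0,b,\varphi,n):=(a_0,\;b_-/t,\;\phi/t,\;N/t^2)
\]
is smooth. Thus $b_+=(1-t^2n+t^2b^2)^{1/2}$. As $b_+\ne0$, its equation in \eqref{odeb} can be replaced by $\dot N=4\phi(b_+^2+b_-^2)$. The system is then equivalent to one of the form
\[
t\dot a_0\simeq\tfrac43b-2a_0,\qquad t\dot b\simeq\tfrac32a_0-b,\qquad t\dot\varphi\simeq\tfrac12n-\varphi,\qquad t\dot n\simeq4\varphi-2n .
\]
Both $2\times2$ blocks have eigenvalues $0$ and $-3$, and the kernel consists of the vectors $(\xi,\frac32\xi,\chi,2\chi)$. Theorem \ref{singular} gives one solution for each, and it is smooth on $T^*S^3$ by Lemma \ref{sufficient}(i). The subspaces $\varphi=n=0$ and $a_0=b=0$ are preserved by the system, so the last assertions follow from uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{localR}]
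When $\nu=\phi=0$, we have $\dot a_1=-3(1-x)a_1/\lambda$. Since $1-x(0)\ge1$ by Lemma \ref{necessary}, and $\lambda=O(t)$, a bounded solution has $a_1\equiv0$. It remains to solve \eqref{planar}, that is,
\[
\dot x=2\lambda\Big(\frac{1-x-a_2^2}{q}-\frac xp\Big),\qquad \dot a_2=-\frac3\lambda\,xa_2 .
\]

On $P_{1-l,l}$, the function $X=t^{1-l}a_2$ is smooth, because it solves a linear equation whose coefficient $(1-l)/t-3x/\lambda$ is smooth. We find $t\dot x\simeq0$ and $t\dot X\simeq(1-l-x)X$. The linearisation at $(1-l,\alpha)$ is nilpotent.

On $P_{\mathbf0,1}$, we find $t\dot x\simeq-2x$ and $t\dot a_2\simeq-2xa_2$. The eigenvalues at $(0,\epsilon')$ are $-2$ and $0$.

On $P_{0,\Id}$, we find $t\dot x\simeq2(1-x-a_2^2)$ and $t\dot a_2\simeq-2xa_2$, with initial value $(0,1)$. Differentiating at $t=0$ gives $\dot x(0)=\dot a_2(0)=0$. So $X=x/t^2$ and $Y=(1-a_2)/t^2$ are smooth, and
\[
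t\dot X\simeq4(Y-X),\qquad t\dot Y\simeq2(X-Y).
\]
The eigenvalues are $0$ and $-6$, and the kernel is given by $X=Y=\epsilon/2$.

In each case Theorem \ref{singular} gives exactly one solution for each parameter value, and Lemma \ref{sufficient} shows that it is smooth. In the first two cases a constant gauge transformation changes the sign of $a_2$, so we may take $\alpha,\epsilon'\ge0$.
\end{proof}

\end{document}
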